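\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\title[Mahler's Measure on Prescribed Monomials]{The Range of Mahler's Measure on Polynomials with Prescribed Monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R06 (primary), 11H16, 11G50, 42C05 (secondary)}

\begin{document}

\begin{abstract}
The moment functions of Mahler's measure on polynomials of degree $N$ in one variable were found by Chern and Vaaler, and those on reciprocal polynomials by Sinclair. They are rational functions. We prove that three of these four formulae are the equality cases of inequalities which hold for any $N+1$ monomials in any number of variables. For complex polynomials, and for reciprocal polynomials with real or complex coefficients, every moment function is largest when the exponents are consecutive. The same is true of the volume of the unit star body. In particular the volume of the complex star body is within a factor $e^N$ of that of the Euclidean ball, whatever the exponents, and Sinclair's constant is the largest possible leading constant in the count of reciprocal integer polynomials with prescribed monomials and bounded Mahler measure. For arbitrary real polynomials we obtain a bound which is best possible up to a factor exponential in $N$. The proof makes no use of roots. It rests on a monotonicity formula derived from Szeg\H{o}'s inequality, and it also gives a short derivation of the three formulae themselves.
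\end{abstract}

\maketitle

\section{Introduction}

Our subject is the distribution of the values of Mahler's measure
\[
\mu(f)=\exp\left\{\int_{\T^m}\log|f|\,d\nu\right\}
\]
as $f$ ranges over the span of finitely many monomials in $x_1,\ldots,x_m$. Here $\nu$ is the Haar probability measure on the torus $\T^m$. For the monomials $1,x,\ldots,x^N$ this distribution is known exactly, because the roots can be used as coordinates and $\mu$ is a product over them. For other monomials in one variable the roots are not free parameters, and in several variables there is no factorization into linear terms. We will show that the consecutive case nevertheless controls all the others, through sharp inequalities.

The main argument needs only one property of monomials. Let $(X,\nu)$ be a probability space and let $h_0,\ldots,h_N$ be bounded measurable functions from $X$ to $\C$. For $a\in\C^{N+1}$ put
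\[
f_a=\sum_{n=0}^N a_nh_n,\qquad \Phi(a)=\exp\left\{\int_X\log|f_a|\,d\nu\right\}.
\]
Shorter vectors $a$ are always padded with zeros on the right. We call $\Phi$ a \emph{triangular mean} of degree $N$ if
\begin{equation}\label{eq:tri}
\Phi(a_0,\ldots,a_n)\ge|a_n|\qquad\text{for all } 0\le n\le N \text{ and } a_0,\ldots,a_n\in\C.
\end{equation}

\subsection{Examples of Triangular Means}

Order $\Z^m$ lexicographically. Jensen's formula, applied to $x_1,\ldots,x_m$ in turn, shows that $\mu(f)$ is at least the modulus of the coefficient of the largest exponent of $f$. Hence each set
\[
S=\{k_0<k_1<\cdots<k_N\}\subset\Z^m
\]
gives a triangular mean $\mu_S$, with $h_n=x^{k_n}$. If $k_0\ge0$ it gives a second one, $\rho_S$, with
\[
h_n=x^{k_n}+x^{-k_n}\quad(k_n>0),\qquad h_0=1\quad(k_0=0).
\]
Thus $\rho_S$ is Mahler's measure on the reciprocal Laurent polynomials with exponents in $S\cup(-S)$.

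When $S=\{0,1,\ldots,N\}\subset\Z$ we drop the subscript. Then $\rho$ is the reciprocal Mahler's measure of \cite{sinclair}, written in a different basis. The change from $(x+1/x)^n$ to $h_n$ is unitriangular with integer entries, so it affects none of the quantities below.

Further examples come from the potentials $P_K$ of \cite{sinclair}. If $K\subset\C$ is compact with capacity $1$, its equilibrium potential is at least $1$ everywhere. So $P_K$ is a triangular mean on any finite set of monomials.

\subsection{Star Bodies and Moment Functions}

For $0\le n\le N$ the complex and real \emph{unit star bodies} of $\Phi$ are
\[
\V_n(\Phi)=\{a\in\C^{n+1}:\Phi(a)\le1\},\qquad \U_n(\Phi)=\{a\in\R^{n+1}:\Phi(a)\le1\}.
\]
For real $s>N$ the complex and real \emph{moment functions} are
\[
H_N(\Phi;s)=\int_{\C^N}\Phi(b,1)^{-2s}\,db,\qquad F_N(\Phi;s)=\int_{\R^N}\Phi(b,1)^{-s}\,db,
\]
where $db$ is Lebesgue measure. The substitution $a=c\,(b,1)$ gives
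\begin{equation}\label{eq:vol}
\vol\V_N(\Phi)=\frac{\pi H_N(\Phi;N+1)}{N+1},\qquad \vol\U_N(\Phi)=\frac{2F_N(\Phi;N+1)}{N+1}.
\end{equation}
From now on $N\ge1$. The first formula below is from \cite{chern-vaaler}, and the other two are from \cite{sinclair04,sinclair}.

\begin{theorem}[Chern and Vaaler, Sinclair]\label{thm:known}
For $s>N$,
\[
H_N(\mu;s)=\frac{\pi^N}{N!}\prod_{n=1}^N\frac{s}{s-n},\qquad
H_N(\rho;s)=(2\pi)^N\prod_{n=1}^N\frac{s}{s^2-n^2},
\]
and
\[
F_N(\rho;s)=v_N\prod_{j=0}^N\frac{s}{s-N+2j},\qquad\text{where}\qquad
v_N=\frac{2^N}{N!}\prod_{n=1}^N\left(\frac{2n}{2n-1}\right)^{N+1-n}.
\]
\end{theorem}

Chern and Vaaler also evaluated $F_N(\mu;s)$. Their volumes are the constants in the counts of algebraic numbers by Masser and Vaaler \cite{masser-vaaler} and by Grizzard and Gunther \cite{grizzard-gunther}. Sinclair explained the formulae by expressing the moment functions as determinants and Pfaffians. That structure was developed further in \cite{borodin-sinclair,sinclair-yattselev}. All of these volume computations concern consecutive exponents in one variable.

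For general $S$ the closest earlier result that we know is the inequality
\[
|a_n|\le\binom Nn\mu_S(a)
\]
of Akhtari and Vaaler \cite{akhtari-vaaler}, which sharpens one of Dobrowolski and Smyth \cite{dobrowolski-smyth}. It places $\V_N(\mu_S)$ in a polydisc of volume $\exp(N^2+O(N\log N))$. We will see that the volume of $\V_N(\mu_S)$ is $\exp(-N\log N+O(N))$, and we will find its maximum and minimum over $S$.

\subsection{Extremal Moment Functions}

Let $I$ be the standard basis of $\Z^{N+1}$, so that $\mu_I$ is Mahler's measure on linear forms.

\begin{theorem}\label{thm:complex}
Let $s>N$. Every triangular mean $\Phi$ of degree $N$ satisfies $H_N(\Phi;s)\le H_N(\mu;s)$. For every $m$ and every set $S\subset\Z^m$ with $N+1$ elements,
\[
H_N(\mu_I;s)\le H_N(\mu_S;s)\le\frac{\pi^N}{N!}\prod_{n=1}^N\frac{s}{s-n}.
\]
The upper bound is attained if and only if $S$ is an arithmetic progression.
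\end{theorem}

The substance of the theorem is the upper bound. The lower bound is an application of Jensen's inequality. Let $B^d$ be the Euclidean unit ball in $\R^d$, and let $\gamma$ be Euler's constant.

\begin{corollary}\label{cor:complex}
For every $S$ with $N+1$ elements,
\[
e^{\gamma(N+1)-1}\le\frac{\vol\V_N(\mu_S)}{\vol B^{2N+2}}\le\frac{(N+1)^N}{N!}<e^N.
\]
Moreover, the set of $b\in\C^N$ with $\mu_S(b,1)=1$ has volume at most $\pi^N/N!$.
\end{corollary}

In one variable the last set consists of the monic polynomials with exponents in $S$ and all roots in the closed unit disk.

Theorem~\ref{thm:complex} may be compared with Ball's sharp bound for the volume ratios of subspaces of $L_p$ \cite{ball}. At $p=0$ some hypothesis such as (\ref{eq:tri}) is unavoidable, since the body $|a_0a_1|\le1$ has infinite volume.

For reciprocal polynomials we can treat real coefficients as well.

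\begin{theorem}\label{thm:recip}
Let $S=\{k_0<\cdots<k_N\}\subset\Z^m$ with $k_0\ge0$, and let $s>N$. Then
\[
H_N(\rho_S;s)\le H_N(\rho;s)\qquad\text{and}\qquad F_N(\rho_S;s)\le F_N(\rho;s).
\]
When $k_0=0$, each inequality is an equality if and only if $S$ is an arithmetic progression.
\end{theorem}

A real polynomial has the same Mahler measure as a reciprocal polynomial in one more variable. This gives a bound for all real polynomials.

\begin{corollary}\label{cor:real}
For every $S$ with $N+1$ elements and every $s>N$, we have $F_N(\mu_S;s)\le F_N(\rho;s)$. Furthermore,
\[
\vol B^{N+1}\le\vol\U_N(\mu_S)\le\vol\U_N(\rho)=\left(\frac e{\sqrt2}+o(1)\right)^{N}\vol B^{N+1},
\]
where the $o(1)$ refers to $N\to\infty$.
\end{corollary}

Here our result falls short of being sharp. The value of Chern and Vaaler is $\vol\U_N(\mu)=(\sqrt e+o(1))^N\vol B^{N+1}$, which is smaller than our bound by a factor of about $1.17^N$. We have not been able to decide whether $F_N(\mu_S;s)\le F_N(\mu;s)$ for all $S$.

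\subsection{The Number of Integer Polynomials with Prescribed Monomials and Bounded Mahler Measure}

The star bodies govern the number of integer polynomials, with an error term that is independent of the exponents and of the number of variables.

\begin{theorem}\label{thm:count}
Let $\Phi$ be $\mu_S$ or $\rho_S$, where $S$ has $N+1$ elements, and put $\alpha=1/(2N+1)$. For $T\ge1$,
\begin{align*}
\#\{a\in\Z^{N+1}:\Phi(a)\le T\}&=\vol\U_N(\Phi)\,T^{N+1}+O(T^{N+1-\alpha}),\\
\#\{a\in\Z[i]^{N+1}:\Phi(a)\le T\}&=\vol\V_N(\Phi)\,T^{2N+2}+O(T^{2N+2-\alpha}).
\end{align*}
The implied constants depend only on $N$.
\end{theorem}

Together with Theorem~\ref{thm:recip} and (\ref{eq:vol}) this gives
\[
\max_{m,S}\ \#\{a\in\Z^{N+1}:\rho_S(a)\le T\}=\vol\U_N(\rho)\,T^{N+1}+O(T^{N+1-\alpha}).
\]
The constants $\frac{16}3,\frac{64}5,\frac{131072}{4725},\ldots$ tabulated in \cite{sinclair} are therefore the largest that can occur for $N=1,2,3,\ldots$. The same holds over $\Z[i]$, both for $\rho_S$ and for $\mu_S$.

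\subsection{The Structure of the Inequalities}

Theorems~\ref{thm:complex} and~\ref{thm:recip} come from a stronger statement. It compares the monic elements of degree $N$ with the star body of degree $N-1$. Write $u_+=\max\{u,0\}$.

\begin{theorem}\label{thm:main}
Let $R>0$.
\begin{enumerate}
\item[(i)] If $\Phi$ is a triangular mean of degree $N$ and $K(R)=e^R-1$, then
\begin{equation}\label{eq:mainC}
\int_{\C^N}\bigl(R-2\log\Phi(b,1)\bigr)_+^N\,db\le\frac{N!}{N^N}\,K(R)^N\vol\V_{N-1}(\Phi).
\end{equation}
Equality holds for $\Phi=\mu$.
\item[(ii)] If $\Phi=\rho_S$, then \textup{(\ref{eq:mainC})} holds with $K(R)=4\sinh^2(R/2)$. With the same $K$,
\begin{equation}\label{eq:mainR}
\int_{\R^N}\bigl(R-2\log\Phi(b,1)\bigr)_+^N\,db\le\frac{2^NN!}{N^N}\,K(R)^{N/2}\vol\U_{N-1}(\Phi).
\end{equation}
Equality holds in both for $\Phi=\rho$.
\end{enumerate}
\end{theorem}

The equality cases give a new proof of Theorem~\ref{thm:known}, and they account for its shape. The moment functions are rational because they are essentially Laplace transforms of polynomials in $e^{\pm R/2}$. The symmetry $s\mapsto-s$ in the reciprocal case is the symmetry of the hyperbolic sine.

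The proof counts pairs $(p,g)$ in two ways, where $p$ is monic of degree $N$ and $g$ has lower degree. Each pair is weighted by a Gram determinant formed with $(|p|^2+|g|^2)^{-1}$. The integral over $g$ can be evaluated exactly. The integral over $p$ can only increase when the leading coefficient of $p$ is moved from $1$ to $0$, and at $0$ it too can be evaluated.

Several known ideas enter. The exact evaluation, Lemma~\ref{lem:DH}, is an instance of the theorem of Duistermaat and Heckman \cite{duistermaat-heckman}, though we prove it directly. Lemma~\ref{lem:szego} is a form of Szeg\H{o}'s extremal inequality \cite{szego}, in the setting of ordered groups due to Helson and Lowdenslager \cite{helson-lowdenslager}. The double counting was suggested by the formula for means of a Dirichlet process \cite{cifarelli-regazzini} and by the independent Verblunsky coefficients of Killip and Nenciu \cite{killip-nenciu}. The induction, which gains a factor $(1+1/n)^n$ at each step, resembles that of Gurvits \cite{gurvits}.

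\section{The Proof of Theorem~\ref{thm:main}}

The proof depends on three lemmas. We state them, deduce the theorem, and then return to prove them.

\subsection{Definitions and Notation}

A \emph{weight} is a measurable function $w$ on $X$ with $0<\inf w\le\sup w<\infty$. We put
\[
L(w)=\int_X\log w\,d\nu,\qquad \Delta_n(w)=\det\left[\int_X\frac{h_j\overline{h_k}}{w}\,d\nu\right]_{0\le j,k<n},
\]
with $\Delta_0(w)=1$. By (\ref{eq:tri}) the $h_j$ are linearly independent in $L^2(\nu)$, so $\Delta_n(w)>0$. The usual formula for the distance to a subspace gives
\[
D(w):=\frac{\Delta_{N+1}(w)}{\Delta_N(w)}=\min_{b\in\C^N}\int_X\frac{|f_{(b,1)}|^2}{w}\,d\nu.
\]

Fix a weight $\psi$. The functions $L(\psi+|f_a|^2)$ and $\Delta_n(\psi+|f_a|^2)$ are smooth in $a$. We record two further facts. First, by (\ref{eq:tri}),
\begin{equation}\label{eq:domain}
\exp L(\psi+|f_a|^2)>|a_n|^2\qquad\text{for }a=(a_0,\ldots,a_n).
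\end{equation}
Second, we have $|f_a|\le C|a|$ and $\int|f_a|^2d\nu\ge c|a|^2$ for some constants $c,C>0$. So $|f_a|^2\ge c|a|^2/2$ on a set of measure at least $c/(2C^2)$. It follows that
\begin{equation}\label{eq:proper}
L(\psi+|f_a|^2)\to\infty\qquad\text{as }|a|\to\infty.
\end{equation}

When $X=\T^m$ we need a factorization. The \emph{spectrum} of a function is the support of its Fourier transform. Let $w$ be a trigonometric polynomial which is positive on $\T^m$. The Fourier series $\sum\ell_kx^k$ of $\log w$ converges absolutely, and we define the \emph{outer factor}
\[
B=\exp\Bigl\{\tfrac12\ell_0+\sum_{k>0}\ell_kx^k\Bigr\}.
\]
Then $|B|^2=w$. Both $B$ and $1/B$ have absolutely convergent Fourier series with spectrum in $\{k\ge0\}$. Their constant terms are $e^{L(w)/2}$ and $e^{-L(w)/2}$ respectively.

\subsection{Steps in the Proof}

Subscripts $y$ and $r$ denote partial derivatives.

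\begin{lemma}\label{lem:flux}
Let $\psi$ be a weight and let $0\le n\le N$. Let $\chi(y,r)$ be smooth on $\{e^r>|y|\}$, and suppose that it vanishes for large $r$, uniformly for bounded $y$. For $y\ge0$ put
\[
A(y)=\int_{\C^n}\Delta_n(w)\,\chi(y,L(w))\,db,\qquad\text{where}\qquad w=\psi+|f_{(b,\sqrt y)}|^2.
\]
Then $A$ is continuous, and for $y>0$,
\[
A'(y)=\int_{\C^n}\bigl\{\Delta_n(w)\,\chi_y(y,L(w))+\Delta_{n+1}(w)\,\chi_r(y,L(w))\bigr\}\,db.
\]
\end{lemma}

\begin{lemma}\label{lem:DH}
Let $\psi$ be a weight, let $1\le n\le N+1$, and put $w=\psi+|f_b|^2$ for $b\in\C^n$. Then for every real $t$,
\[
\int_{\{b\in\C^n:\,L(w)<t\}}\Delta_n(w)\,db=\frac{\pi^n}{n!}\bigl(t-L(\psi)\bigr)_+^n.
\]
\end{lemma}

The right hand side does not depend on the functions $h_j$, and it depends on $\psi$ only through $L(\psi)$. This is what allows different sets of exponents to be compared.

\begin{lemma}\label{lem:szego}
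Every weight satisfies $D(w)\ge e^{-L(w)}$. Now let $\Phi$ be $\mu_S$ or $\rho_S$, and write $\kappa=k_N$. Suppose that
\[
w=\varepsilon+|f_g|^2+|f_{(b,\sqrt y)}|^2\qquad(\varepsilon,y\ge0,\quad g,b\in\C^N)
\]
is positive on $\T^m$, and let $B$ be its outer factor.
\begin{enumerate}
\item[(a)] For $\mu_S$, we have $D(w)=e^{-L(w)}$ if and only if $x^\kappa\overline B$ lies in the span of $h_0,\ldots,h_N$.
\item[(b)] For $\rho_S$, we have $D(w)\ge2/(e^{L(w)}+y)$. Equality holds if and only if $x^\kappa\overline B+x^{-\kappa}B$ lies in the span of $h_0,\ldots,h_N$.
\item[(c)] If $S=\{0,1,\ldots,N\}$, then equality holds in \textup{(a)} and in \textup{(b)}.
\end{enumerate}
\end{lemma}

We now prove Theorem~\ref{thm:main}. On $\{e^r>|y|\}$ define
\begin{align*}
\tau(y,r)&=\log(e^r-y),&\sigma(y,r)&=e^{-r}&&\text{in case (i)},\\
\tau(y,r)&=2\log(e^r-y)-r,&\sigma(y,r)&=\frac2{e^r+y}&&\text{in case (ii)}.
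\end{align*}
In both cases
\[
\tau_r>0,\qquad \tau_y=-\sigma\tau_r,\qquad \tau(0,r)=r,\qquad \tau(1,R)=\log K(R).
\]
For real $t$ let $R(t)>0$ be the solution of $K(R)=e^t$. Let $\F=\C$ when proving (\ref{eq:mainC}), and let $\F=\R$ when proving (\ref{eq:mainR}). Fix a smooth function $\omega\ge0$ of compact support on $\R$.

For $\varepsilon>0$ and $g\in\F^N$, apply Lemma~\ref{lem:flux} with
\[
n=N,\qquad\psi=\varepsilon+|f_g|^2,\qquad\chi(y,r)=\int_{\tau(y,r)}^\infty\omega(t)\,dt.
\]
Integrating $A'$ from $0$ to $1$ gives $A(0)=A(1)+E(\varepsilon,g)$, where
\begin{equation}\label{eq:E}
E(\varepsilon,g)=\int_0^1\int_{\C^N}\omega(\tau)\,\tau_r\,\Delta_N(w)\,\bigl(D(w)-\sigma\bigr)\,db\,dy.
\end{equation}
Here $w=\varepsilon+|f_g|^2+|f_{(b,\sqrt y)}|^2$, and $\tau,\tau_r,\sigma$ are evaluated at $(y,L(w))$. By Lemma~\ref{lem:szego} the integrand is non-negative. It vanishes identically for $\Phi=\mu$ in case (i), and for $\Phi=\rho$ in case (ii).

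Next we integrate over $g$. By Lemma~\ref{lem:DH},
\[
\int_{\F^N}A(0)\,dg=\frac{\pi^N}{N!}\int\omega(t)P_\varepsilon(t)\,dt,
\]
where
\[
P_\varepsilon(t)=\int_{\F^N}\bigl(t-L(\varepsilon+|f_g|^2)\bigr)_+^N\,dg.
\]
At $y=1$ we have
\[
\int_{\F^N}A(1)\,dg=\int\omega(t)\iint_{\{L(w)<R(t)\}}\Delta_N(w)\,db\,dg\,dt,
\]
and we evaluate the inner double integral in a different order.

If $\F=\C$, we fix $b$ and integrate over $g$. Lemma~\ref{lem:DH} applies with the weight $\varepsilon+|f_{(b,1)}|^2$.

If $\F=\R$, then $\Phi=\rho_S$ and the $h_j$ are real valued. Writing $b=u+iv$ with $u,v\in\R^N$, we find
\[
w=\varepsilon+f_g^2+f_{(u,1)}^2+f_v^2=\varepsilon+f_{(u,1)}^2+|f_{g+iv}|^2.
\]
We fix $u$ and integrate over $g+iv\in\C^N$. Lemma~\ref{lem:DH} applies with the weight $\varepsilon+f_{(u,1)}^2$.

In either case the double integral is $\pi^NQ_\varepsilon(t)/N!$, where
\[
Q_\varepsilon(t)=\int_{\F^N}\bigl(R(t)-L(\varepsilon+|f_{(b,1)}|^2)\bigr)_+^N\,db.
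\]
We have thus obtained the identity
\begin{equation}\label{eq:identity}
\int\omega P_\varepsilon\,dt=\int\omega Q_\varepsilon\,dt+\frac{N!}{\pi^N}\int_{\F^N}E(\varepsilon,g)\,dg.
\end{equation}

As $\varepsilon$ decreases to $0$, the quantity $L(\varepsilon+|f_a|^2)$ decreases to $2\log\Phi(a)$. So $P_\varepsilon$ and $Q_\varepsilon$ increase to limits $P_0$ and $Q_0$. The function $Q_0(t)$ is the left hand side of (\ref{eq:mainC}) or (\ref{eq:mainR}) at $R=R(t)$.

To find $P_0$, put $d=N$ and $V=\vol\V_{N-1}(\Phi)$ if $\F=\C$, and put $d=N/2$ and $V=\vol\U_{N-1}(\Phi)$ if $\F=\R$. By homogeneity, the set $\{g\in\F^N:2\log\Phi(g)\le u\}$ has volume $Ve^{du}$. Therefore
\[
P_0(t)=V\int_{-\infty}^tN(t-u)^{N-1}e^{du}\,du=\frac{N!}{d^N}\,Ve^{dt}.
\]
Since $e^t=K(R(t))$, this is the right hand side of (\ref{eq:mainC}) or (\ref{eq:mainR}).

We may assume that $V$ is finite. Then (\ref{eq:identity}) gives $\int\omega Q_0\le\int\omega P_0$ for every $\omega$. The non-decreasing function $Q_0$ is therefore finite, and it is continuous by dominated convergence. Hence $Q_0\le P_0$ everywhere. If $E$ vanishes identically, then $Q_0=P_0$. This proves the theorem.

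\subsection{The Proof of Lemma~\ref{lem:flux}}

Write $a=(b,c)\in\C^n\times\C$ and $w=\psi+|f_a|^2$. For $0\le j,k\le n$ put
\[
G_{jk}=\int_X\frac{h_j\overline{h_k}}{w}\,d\nu,\qquad\bar\partial_k=\frac{\partial}{\partial\overline{a_k}}.
\]
Differentiation under the integral sign gives
\begin{equation}\label{eq:derivs}
\bar\partial_lG_{jk}=-\int_X\frac{h_j\overline{h_k}\,\overline{h_l}f_a}{w^2}\,d\nu,\qquad
\bar\partial_kL(w)=\int_X\frac{f_a\overline{h_k}}{w}\,d\nu=\sum_{j=0}^na_jG_{jk}.
\end{equation}
In particular $\bar\partial_lG_{jk}$ is symmetric in $k$ and $l$.

Let $C_k$ be the cofactor of $G_{nk}$ in the matrix $[G_{jk}]$, so that $C_n=\Delta_n(w)$. Summing over the permutations $\theta$ of $\{0,\ldots,n\}$, we have
\[
\sum_{k=0}^n\bar\partial_kC_k=\sum_{j<n}\sum_\theta\sgn(\theta)\,\bigl(\bar\partial_{\theta(n)}G_{j\theta(j)}\bigr)\prod_{i<n,\ i\ne j}G_{i\theta(i)}=0.
\]
Indeed, exchanging $\theta(j)$ and $\theta(n)$ changes the sign of a term and nothing else.

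Expansion along the last row shows that $\sum_kC_kG_{jk}$ equals $\Delta_{n+1}(w)$ for $j=n$, and equals $0$ for $j<n$. By (\ref{eq:derivs}), then, $\sum_kC_k\bar\partial_kL(w)=c\,\Delta_{n+1}(w)$. The function $\chi(|c|^2,L(w))$ is defined and smooth by (\ref{eq:domain}), and the last two identities give
\[
\sum_{k=0}^n\bar\partial_k\bigl\{C_k\,\chi(|c|^2,L(w))\bigr\}=c\,\bigl\{\Delta_n(w)\chi_y+\Delta_{n+1}(w)\chi_r\bigr\}.
\]

By (\ref{eq:proper}) all these functions have compact support in $b$, uniformly for bounded $c$. When we integrate over $b$, the terms with $k<n$ contribute nothing. Hence
\[
\frac{\partial}{\partial\overline c}\int_{\C^n}\Delta_n(w)\,\chi(|c|^2,L(w))\,db=c\int_{\C^n}\bigl\{\Delta_n(w)\chi_y+\Delta_{n+1}(w)\chi_r\bigr\}\,db.
\]
Multiplying $a$ by a complex number of modulus one does not change $w$. So the integral on the left, which is a smooth function of $c$, equals $A(|c|^2)$. For $c\ne0$ its derivative with respect to $\overline c$ is $cA'(|c|^2)$, and the lemma follows.

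\subsection{The Proof of Lemma~\ref{lem:DH}}

Let $\chi(r)$ be smooth on $\R$ and zero for large $r$. Put
\[
J_n(\chi)=\int_{\C^n}\Delta_n(w)\chi(L(w))\,db,\qquad J_0(\chi)=\chi(L(\psi)).
\]
Apply Lemma~\ref{lem:flux} to $\chi$. By (\ref{eq:proper}), $A(y)$ vanishes for large $y$. Using polar coordinates in the last variable, we get
\[
J_{n+1}(\chi')=\pi\int_0^\infty A'(y)\,dy=-\pi A(0)=-\pi J_n(\chi).
\]
Every smooth function which vanishes for large $r$ is the derivative of another such function. Induction and integration by parts therefore give
\[
J_n(\chi)=\frac{\pi^n}{(n-1)!}\int_0^\infty u^{n-1}\chi(L(\psi)+u)\,du\qquad(n\ge1).
\]
This identifies the image of the measure $\Delta_n(w)\,db$ under the map $b\mapsto L(w)$. The lemma follows on evaluating that image on $(-\infty,t)$.

\subsection{The Proof of Lemma~\ref{lem:szego}}

By Jensen's inequality and (\ref{eq:tri}),
\[
\int_X\frac{|f_{(b,1)}|^2}{w}\,d\nu\ge\Phi(b,1)^2e^{-L(w)}\ge e^{-L(w)}.
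\]
This is the first assertion.

For the others, write $r=L(w)$ and let $\xi=x^\kappa\overline B/|B|$, which is a unit vector in $L^2(\nu)$. The functions $x^{-\kappa}f_a$ and $1/\overline B$ have spectrum in $\{k\le0\}$. So the constant term of their product is the product of their constant terms, and
\begin{equation}\label{eq:pair}
\left\la\frac{f_a}{|B|},\xi\right\ra=\int\frac{x^{-\kappa}f_a}{\overline B}\,d\nu=a_Ne^{-r/2}.
\end{equation}
Part (a) is now the case of equality in the Cauchy--Schwarz inequality. Note that (\ref{eq:pair}) forces $a_N\ne0$ if $f_a=x^\kappa\overline B$.

For $\rho_S$ the coefficient of $x^{-\kappa}$ in $f_a$ is also $a_N$. The same argument shows that (\ref{eq:pair}) holds with $\overline\xi$ in place of $\xi$. Moreover $x^{2\kappa}w$ has spectrum in $\{k\ge0\}$ and constant term $y$. Thus
\[
\la\xi,\overline\xi\ra=\int\frac{x^{2\kappa}w}{B^2}\,d\nu=ye^{-r}.
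\]
For $a_N=1$ the Cauchy--Schwarz inequality gives
\[
4e^{-r}=\left|\left\la\frac{f_a}{|B|},\xi+\overline\xi\right\ra\right|^2\le(2+2ye^{-r})\int\frac{|f_a|^2}{w}\,d\nu.
\]
Equality holds exactly when $f_a$ is a multiple of $x^\kappa\overline B+x^{-\kappa}B$. This proves (b).

Finally let $S=\{0,\ldots,N\}$. Since $B=w/\overline B$, no element of the spectrum of $B$ exceeds the largest exponent of $w$. For $\mu$, therefore, $B$ is a polynomial of degree at most $N$, and so is $x^N\overline B$. For $\rho$ it is a polynomial of degree at most $2N$. Its coefficients are real, because $w(1/x)=w(x)$. So $x^N\overline B+x^{-N}B$ is reciprocal, with exponents in $[-N,N]$. This proves (c).

\section{The Proofs of Theorems~\ref{thm:complex} and~\ref{thm:recip}}

\subsection{The Inequalities}\label{sec:ineq}

For $z>0$ and $\ell\ge0$ we have
\[
\int_0^\infty e^{-zR}(R-\ell)_+^N\,dR=\frac{N!\,e^{-z\ell}}{z^{N+1}},\qquad
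\int_0^\infty e^{-zR}(1-e^{-R})^k\,dR=\frac{k!}{z(z+1)\cdots(z+k)}.
\]
Multiply (\ref{eq:mainC}) by $e^{-sR}$ and (\ref{eq:mainR}) by $e^{-sR/2}$, and integrate over $R>0$. Since $\Phi(b,1)\ge1$, we obtain for $s>N$
\begin{align}
H_N(\Phi;s)&\le\frac{N!}{N^N}\vol\V_{N-1}(\Phi)\prod_{n=1}^N\frac{s}{s-n},\label{eq:step1}\\
H_N(\rho_S;s)&\le\frac{(2N)!}{N^N}\vol\V_{N-1}(\rho_S)\prod_{n=1}^N\frac{s}{s^2-n^2},\label{eq:step2}\\
F_N(\rho_S;s)&\le\frac{2^NN!}{N^N}\vol\U_{N-1}(\rho_S)\prod_{j=0}^N\frac{s}{s-N+2j}.\label{eq:step3}
\end{align}
Equality holds in the first for $\Phi=\mu$, and in the other two for $\rho$.

Deleting $h_N$ turns a triangular mean into a triangular mean. It turns $\mu_S$ and $\rho_S$ into the means attached to $S\setminus\{k_N\}$. Also $\vol\V_0(\Phi)\le\pi$ and $\vol\U_0(\Phi)\le2$, with equality for $\mu$ and $\rho$. By (\ref{eq:vol}), a bound for the moment function of degree $N-1$ gives a bound for the volume on the right of (\ref{eq:step1}), (\ref{eq:step2}) or (\ref{eq:step3}). Induction on $N$ now yields
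\[
H_N(\Phi;s)\le H_N(\mu;s),\qquad H_N(\rho_S;s)\le H_N(\rho;s),\qquad F_N(\rho_S;s)\le F_N(\rho;s).
\]

The same recursion evaluates the right hand sides. For $\mu$ and $\rho$, the constants in front of the three products are $\pi$, $2\pi$ and $4$ when $N=1$. By (\ref{eq:vol}), the passage from $N$ to $N+1$ multiplies them by
\[
\frac{\pi}{N+1},\qquad2\pi,\qquad\frac{2^{N+2}N!}{1\cdot3\cdots(2N+1)}
\]
respectively. This is Theorem~\ref{thm:known}.

For the lower bound in Theorem~\ref{thm:complex}, let $z\in\T^{N+1}$ act on $\C^{N+1}$ coordinatewise. Fubini's theorem and the invariance of Haar measure give
\[
\log\mu_I(a)=\int_{\T^{N+1}}\log\mu_S(za)\,d\nu(z).
\]
By Jensen's inequality, $\mu_I(a)^{-2s}\le\int\mu_S(za)^{-2s}\,d\nu(z)$. Put $a=(b,1)$ and integrate over $b$. For each $z$ the integral of $\mu_S(za)^{-2s}$ is $H_N(\mu_S;s)$, and the bound follows.

\subsection{The Cases of Equality}

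If $k\ne0$, the map $x\mapsto x^k$ carries Haar measure on $\T^m$ to Haar measure on $\T$. So $\mu_S=\mu$ when $S$ is an arithmetic progression, and $\rho_S=\rho$ if in addition $k_0=0$.

Conversely, suppose that one of the upper bounds is attained for some $s>N$. Here $\Phi$ is $\mu_S$, or is $\rho_S$ with $k_0=0$. We may assume $N\ge2$. Equality must hold in the corresponding one of (\ref{eq:step1})--(\ref{eq:step3}). So $P_0=Q_0$ in the proof of Theorem~\ref{thm:main}, where we take case (i) for $\mu_S$ and case (ii) for $\rho_S$. By (\ref{eq:identity}),
\[
\int_{\F^N}E(\varepsilon,g)\,dg\to0\qquad\text{as }\varepsilon\to0,
\]
for every $\omega$.

Consider the open set of $(g,b,y)$ such that $g\ne0$, $0<y<1$, and $w=|f_g|^2+|f_{(b,\sqrt y)}|^2$ is positive on $\T^m$. On this set the integrand in (\ref{eq:E}) is defined and continuous down to $\varepsilon=0$. By Fatou's lemma it vanishes there. Since $\omega$ is arbitrary, $D(w)=\sigma(y,L(w))$ on this set.

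Take $g=(1,0,\ldots,0)$, so that $|f_g|=1$. Take $b=\sqrt\delta\,(1,\ldots,1)$ with $\delta>0$, and let $y\to0$. We find that equality holds in Lemma~\ref{lem:szego} for
\[
w=1+\delta|u|^2,\qquad u=h_0+\cdots+h_{N-1}.
\]
As $\delta\to0$ the outer factor is $B=1+\delta W+O(\delta^2)$, uniformly on $\T^m$. Here $W$ consists of half the constant term of $|u|^2$ together with its terms of positive exponent. The span of $h_0,\ldots,h_N$ is closed and contains $h_N$. So it contains $x^\kappa\overline W$ in the case of $\mu_S$, and $x^\kappa\overline W+x^{-\kappa}W$ in the case of $\rho_S$. All the coefficients of $W$ are non-negative, so no cancellation occurs.

For $\mu_S$, the spectrum of $W$ contains $k_{N-1}-k_i$ for every $i<N$. With $d=k_N-k_{N-1}$, it follows that $k_0+d,\ldots,k_{N-1}+d$ lie in $S$. They form an increasing sequence of $N$ elements greater than $k_0$. Hence $k_i+d=k_{i+1}$ for every $i<N$.

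For $\rho_S$, the spectrum of $W$ contains $k_i+k_j$ for all $i,j<N$. Thus $\kappa-k_i-k_j\in S\cup(-S)$. Taking $i=0$ shows that $k\mapsto\kappa-k$ maps $S$ onto itself, so $\kappa-k_j=k_{N-j}$. Taking $i=1$ then shows that $k_1-k_1,\ldots,k_N-k_1$ lie in $S$. They form an increasing sequence of $N$ elements less than $\kappa$. Hence $k_n-k_1=k_{n-1}$ for every $n\ge1$.

In both cases $S$ is an arithmetic progression. This completes the proofs of Theorems~\ref{thm:complex} and~\ref{thm:recip}.

\subsection{The Proof of Corollary~\ref{cor:complex}}

The upper bound follows from (\ref{eq:vol}) and Theorem~\ref{thm:complex}, since
\[
\vol B^{2N+2}=\frac{\pi^{N+1}}{(N+1)!}\qquad\text{and}\qquad\frac{(N+1)^N}{N!}=\prod_{n=1}^N\left(1+\frac1n\right)^n.
\]
The set where $\mu_S(b,1)=1$ has volume at most $H_N(\mu_S;s)$ for every $s$. Letting $s\to\infty$ gives the bound $\pi^N/N!$.

For the lower bound, note that the ratio of volumes is the mean of $\mu_S(a)^{-2N-2}$ over the unit sphere of $\C^{N+1}$. For each $x\in\T^m$, the quantity $|f_a(x)|^2/(N+1)$ has density $N(1-t)^{N-1}$ on $[0,1]$. So the mean of $\log\mu_S(a)^2$ is
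\[
\log(N+1)-\sum_{n=1}^N\frac1n\le-\gamma+\frac1{N+1}.
\]
Jensen's inequality finishes the proof.

\subsection{The Proof of Corollary~\ref{cor:real}}

Let $S^+=\{(1,k):k\in S\}\subset\Z^{1+m}$, and call the new variable $z$. For real $a$ and $f=\sum a_nx^{k_n}$, the reciprocal polynomial attached to $S^+$ equals $zf+\overline{zf}$ on the torus. By Jensen's formula, the mean of $\log|zf+\overline{zf}|$ over $z$ is $\log|f|$. Hence $\rho_{S^+}=\mu_S$ on $\R^{N+1}$, and the upper bounds follow from Theorem~\ref{thm:recip} and (\ref{eq:vol}). The lower bound holds because $\mu(f)\le\|f\|_{L^2}$.

Finally, the equality case of (\ref{eq:step3}) and (\ref{eq:vol}) give
\[
\vol\U_N(\rho)=2\prod_{n=1}^N\left(1+\frac1n\right)^n\int_{-1}^1(1-t^2)^n\,dt,
\]
while
\[
\vol B^{N+1}=2\prod_{n=1}^N\int_{-1}^1(1-t^2)^{n/2}\,dt.
\]
The ratio of the $n$th factors tends to $e/\sqrt2$.

\section{The Proof of Theorem~\ref{thm:count}}

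We use Nazarov's form of Tur\'an's lemma \cite{nazarov}. It provides an absolute constant $C_0\ge1$ with the following property. If $p$ is a trigonometric polynomial in one variable with at most $n$ terms, and $Y\subset\T$ has positive measure, then the sum of the moduli of the coefficients of $p$ is at most $(C_0/\nu(Y))^{n-1}\sup_Y|p|$.

Write $\|a\|=\sum|a_n|$. The polynomial $f_a$ has at most $2N+2$ terms. Choose $v\in\Z^m$ so that $k\mapsto k\cdot v$ is injective on its exponents. Apply Nazarov's inequality to $z\mapsto f_a(x_1z^{v_1},\ldots,x_mz^{v_m})$, and average over $x\in\T^m$. For $a\ne0$ and $y>0$ this gives
\[
\nu\{x\in\T^m:|f_a(x)|\le y\|a\|\}\le C_0y^\alpha.
\]

All implied constants below depend only on $N$. The last inequality shows that $\|a\|\ll\Phi(a)\le2\|a\|$. Since $|f_b|\le2\|b\|$, it also shows that
\begin{align*}
\log\frac{\Phi(a+b)}{\Phi(a)}&\le\int\log\left(1+\frac{2\|b\|}{|f_a|}\right)d\nu\\
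&\le C_0\left(\frac{2\|b\|}{\|a\|}\right)^\alpha\int_0^\infty\frac{dt}{(e^t-1)^\alpha}\ll\left(\frac{\|b\|}{\|a\|}\right)^\alpha.
\end{align*}
Treating $\|a\|\le N+1$ and $\|a\|>N+1$ separately, we deduce that
\[
\Phi(a+b)\le\Phi(a)+O\bigl(1+\Phi(a)^{1-\alpha}\bigr)\qquad\text{whenever }\|b\|\le N+1.
\]

Now centre a unit cube at each $a\in\Z^{N+1}$ with $\Phi(a)\le T$. The union of these cubes is contained in $(T+CT^{1-\alpha})\,\U_N(\Phi)$, where $C$ depends only on $N$. It contains $(T-CT^{1-\alpha})\,\U_N(\Phi)$ whenever this dilation factor is positive. Since $\vol\U_N(\Phi)\ll1$, comparing volumes gives the first estimate. The second follows in the same way, with $\Z[i]^{N+1}$ and $\V_N(\Phi)$.

\end{document}
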